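# Spectral Properties of Random Reactance Networks beyond Full Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonances of a random $LC$ network built on a deterministic $d$-regular graph with $N$ nodes. They are the eigenvalues of a pencil of two graph Laplacians, one of which has random bond weights. We assume that $d\ge N^a$ and that all two-point resistances of the graph equal $2/d$ up to a relative error $N^{-a}$, for some $a>0$. We prove that the modes are completely delocalized and that, at every fixed rescaled frequency, all local correlation functions are those of the Gaussian orthogonal ensemble (GOE). This extends Fyodorov's result for the full-connectivity network to networks of range $b\ge L^{1/2+\epsilon}$ on a ring of length $L$, to networks of range $b\ge L^\epsilon$ in higher dimensions, and to all regular expanders of polynomial degree.

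## I. Introduction

Let each bond of a large graph be, independently, an inductance with probability $p$ or a capacitance with probability $1-p$. The free oscillations of such a network model the plasmon resonances of metal-dielectric composites [1]. Their frequencies solve $\det(D_L-\lambda D)=0$. Here $D$ is the Laplacian of the graph, $D_L$ is that of its inductive bonds, and $\lambda=\omega^2/(\omega^2+\omega_0^2)$, with $\omega_0$ the frequency of a single $LC$ circuit.

We take a simple connected $d$-regular graph with $N$ nodes, put $b_e=\mathbf e_x-\mathbf e_y$ for a bond $e=xy$, and define

$$H=\frac1{\sqrt d}\sum_e h_eb_eb_e^T,\qquad W=\frac1d\sum_e b_eb_e^T=1-S. \tag{1}$$

The $h_e$ are independent, with a fixed bounded law of mean zero and variance one. The resonances $E_j$ are the eigenvalues of $HV=EWV$. For the binary network, $h_e$ is the standardized indicator of an inductance and $\lambda=p+E\sqrt{p(1-p)/d}$.

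We allow two geometries. In the *isolated* network the potential $V$ is defined up to a constant, and we give it mean zero. In the *two-terminal* network $V_A=V_B=0$ at two given nodes, and Kirchhoff's equations hold at all other nodes.

Fyodorov [2] studied the two-terminal network on the complete graph by supersymmetry and found the GOE two-point function. For the complete graph, Bryc, Dembo and Jiang [3] proved that the limiting density is $\varrho(E)=\pi^{-1}\operatorname{Im}m(E+i0)$, where

$$m(z)=\mathbb E\,\frac1{\xi-z-m(z)},\qquad \xi\ \text{standard Gaussian}. \tag{2}$$

Huang and Landon [4] proved GOE gap statistics and energy-averaged correlation functions for Erdős–Rényi Laplacians, which is the isolated full-connectivity problem.

The conclusion of [2] proposes networks of large but finite range as the next step. Fyodorov reduced them heuristically to a nonlinear $\sigma$-model in [5]. We know of no rigorous result on their local statistics. Delocalization and universality have since been proved for band matrices with independent entries [6–8] and for weakly disordered Anderson models in finite volume [9]. Those results do not cover (1). The diagonal of $H$ is of order one and is determined by the off-diagonal entries. Moreover, $W$ is not a multiple of the identity, and its inverse has long range.

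Let $\Omega_{xy}$ be the resistance between $x$ and $y$ when all bonds are unit resistors. Our only assumption is that, for some fixed $a>0$,

$$d\ge N^a,\qquad \max_{x\ne y}|d\,\Omega_{xy}-2|\le N^{-a}. \tag{3}$$

Thus each resistance is dominated by the two contact resistances $1/d$.

**Theorem.** *Consider any sequence of graphs satisfying (3), in either geometry.*

*(i) For every real $E$, the points $N\varrho(E)(E_j-E)$ converge in distribution to the bulk GOE process $\mathrm{Sine}_1$ of unit density. All correlation functions converge when tested against continuous functions of compact support.*

*(ii) Fix $E_*,\epsilon,D>0$. For large $N$, with probability at least $1-N^{-D}$, every mode with $|E_j|\le E_*$ and $V^TWV=1$ satisfies $\max_x|V_x|\le N^{-1/2+\epsilon}$.*

Since $W\le2$, the normalization in (ii) gives $\sum_xV_x^2\ge1/2$, so these modes occupy the whole network.

**Corollary.** *The theorem holds in the following cases, for any fixed $\epsilon>0$.*

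*(a) The graph is regular and the second smallest eigenvalue of its Laplacian is at least $N^\epsilon$.*

*(b) The nodes are $(\mathbb Z/L\mathbb Z)^\nu$, with bonds between distinct nodes at $\ell^\infty$-distance at most $b<L/2$. The range satisfies $b\ge L^{1/2+\epsilon}$ if $\nu=1$, and $b\ge L^\epsilon$ if $\nu\ge2$.*

Case (a) includes the model of [2]. The exponent $1/2$ in (b) is the threshold suggested by the $\sigma$-model of [5].

In the proof we give some bonds a lossy effective-medium value and then restore their random values one at a time. The squared resolvent entries form an auxiliary resistor network, on which each step acts approximately as a star-mesh transformation. Replacing damping by randomness while following the inverse form of this network is the strategy of the OpenAI preprint on the Anderson model [10]. Related ideas are resolvent martingales [11], random Gaussian elimination [12] and the resistance bounds of [13].

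Our implementation has three particular features. It works on bonds, with an effective medium that is itself random. It controls that medium through Kirchhoff's law and an averaged resolvent estimate. It also uses an approximately conserved quantity that gives ergodicity of the modes with the sharp constant. We finish with the loop-equation criterion of Bourgade and Huang [14], which was combined with a weak ergodicity estimate in [15].

Section II analyses one replacement, and Sec. III derives a local law. Section IV proves the theorem and Sec. V the corollary. The Appendix treats the self-consistency equation.

## II. Partly lossy networks

### A. Notation

Constants $C,c>0$ may depend on $a$, on the law of $h_e$ and on a bound for $|E|$. We write $X\lesssim Y$ or $X=\tilde O(Y)$ for $|X|\le(\log N)^CY$. We write $X\prec Y$ if $\mathbb P(|X|>N^\epsilon Y)\le N^{-D}$ for all $\epsilon,D>0$ and large $N$, uniformly in all indices. "With high probability" means with probability $1-O(N^{-D})$ for every $D$. All variables below are at most polynomially large, so the exceptional events can be ignored in expectations. For matrices, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

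Let $\mathcal V$ be the space of mean-zero vectors, $\Pi$ the projection onto it, and $W^+$ the pseudoinverse of $W$. Put $f_x=(W^+)^{1/2}\mathbf e_x$ and $f_e=f_x-f_y$. Since $W^+=-\frac d2\Pi\Omega\Pi$, we have

$$\frac1d\sum_ef_ef_e^T=1\ \text{ on }\mathcal V,\qquad |f_x\cdot f_y-1_{x=y}|\le3N^{-a}. \tag{4}$$

The resonances of the isolated network are the eigenvalues of $\hat H=d^{-1/2}\sum_eh_ef_ef_e^T$ on $\mathcal V$. A unit eigenvector $\phi$ gives the normalized mode $V_x=f_x\cdot\phi$. For an operator $O$ on $\mathcal V$ we write $O_{\alpha\beta}=f_\alpha^TOf_\beta$, where the indices may be nodes or bonds. Then

$$\operatorname{Tr}O=\frac1d\sum_eO_{ee}=\sum_xO_{xx}-\sum_{x,y}S_{xy}O_{xy}. \tag{5}$$

The function $m$ is continuous up to the real axis and $|m|\le1$ [16]. The Gaussian Stieltjes transform has positive imaginary part on the closed upper half-plane, so $\operatorname{Im}(z+m)\ge c$ when $\operatorname{Re}z$ is bounded. For $g=(\xi-z-m)^{-1}$, the imaginary part of (2) gives $\mathbb E|g|^2\le1$, with equality on the real axis. The phase of $g^2$ is not constant, so $|\mathbb Eg^2|\le1-c$. In particular $m$ is locally Lipschitz.

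We use Freedman's inequality [17], with a union bound over dyadic values of the bracket. It shows that a martingale with polynomially many steps, jumps $\lesssim d^{-1/2}$ and predictable bracket $\mathsf V$ is $\prec\sqrt{\mathsf V}+d^{-1/2}$ at all times. With $\partial_e=\sqrt d\,\partial/\partial h_e$, Taylor's formula gives

$$\mathbb E[h_e\varphi]=d^{-1/2}\,\mathbb E\,\partial_e\varphi+O\big(d^{-1}\mathbb E\sup_{h_e}|\partial_e^2\varphi|\big). \tag{6}$$

The supremum is over the convex hull of the support of $h_e$.

### B. Effective-medium bonds

Fix $0<\varepsilon\le a/100$ and set

$$\delta=N^{-\varepsilon},\qquad t=\delta^6,\qquad \eta=\delta^{-9/4}/N,\qquad z=E+i\eta. \tag{7}$$

Choose a deterministic set of bonds $U_0$ such that

$$\text{every node meets between }td/2\text{ and }2td\text{ bonds of }U_0,\qquad \frac1d\sum_{e\in U_0}f_ef_e^T\ge\frac t2. \tag{8}$$

A random set of density $t$ has these properties, by the scalar and matrix Chernoff bounds [18] and $\|f_e\|^2\le3$. Define

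$$D_x^0=\frac1{\sqrt d}\sum_{e\ni x,\,e\notin U_0}h_e,\qquad g_x=\frac1{D_x^0-z-m(z)},\qquad \sigma_{xy}=g_x+g_y,\qquad \gamma_e=\operatorname{Im}\sigma_e. \tag{9}$$

With high probability $\max_x|D^0_x|\le\log N$. We work on this event, where $1\lesssim\gamma_e\le C$ and $|g_x|\gtrsim1$. For a fixed bounded Lipschitz function $\varphi$,

$$\frac1d\sum_{y\sim x}\varphi(D^0_y)=\mathbb E\varphi(\xi)+O_\prec(t). \tag{10}$$

Indeed, the central limit theorem in Wasserstein distance gives the mean. The sum depends on at most $d^2$ bonds, each of which changes it by $O(d^{-3/2})$, so McDiarmid's inequality gives concentration.

For $U\subset U_0$ let

$$G=\Big(\frac1{\sqrt d}\sum_{e\notin U}h_ef_ef_e^T-\frac1d\sum_{e\in U}\sigma_ef_ef_e^T-z\Big)^{-1},\qquad Y=\operatorname{Im}G. \tag{11}$$

We start with $U=U_0$. At each step we remove a uniformly chosen bond $k$ from $U$ and reveal $h_k$. At the end $G=(\hat H-z)^{-1}$. Primes denote quantities after a step, so that

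$$G'=G-\tau Gf_kf_k^TG,\qquad \tau=\big[(h_k/\sqrt d+\sigma_k/d)^{-1}+G_{kk}\big]^{-1}. \tag{12}$$

As long as $G_{kk}$ is bounded,

$$\mathbb E_{h_k}\tau=\frac{\sigma_k-G_{kk}}d+O(d^{-3/2}),\qquad |\tau|^2=\frac{h_k^2}d+O(d^{-3/2}). \tag{13}$$

We measure the distance from the effective medium by

$$\Lambda=\max_{x,y}|G_{xy}-1_{x=y}g_x|,\qquad \Lambda_1^2=\max_{x,u}\frac1d\sum_{y\sim x}|G_{yu}|^2 .$$

### C. The auxiliary resistor network

We call *channels* the bonds $c\in U$, with weights $w_c=\gamma_c/d$, together with the vectors $f_c$ of an orthonormal basis of $\mathcal V$, with weights $w_c=\eta$. The latter form the *reservoir*. With $\Gamma=\sum_cw_cf_cf_c^T$, the Ward identity reads $Y=G\Gamma G^*=G^*\Gamma G$. Hence the symmetric matrix $\mathsf G_{cc'}=\sqrt{w_cw_{c'}}\,G_{cc'}$ satisfies

$$\operatorname{Im}\mathsf G=\mathsf G\mathsf G^*,\qquad\|\mathsf G\|\le1,\qquad \pi_c:=\sum_{c'}|\mathsf G_{cc'}|^2=w_cY_{cc}. \tag{14}$$

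We regard $|\mathsf G_{cc'}|^2$ as conductances and ground the reservoir. For real $\psi$ on $U$, extended by zero, put

$$\mathcal E(\psi)=\frac12\sum_{c,c'}|\mathsf G_{cc'}|^2(\psi_c-\psi_{c'})^2=\psi^T\mathsf L\psi,\qquad \|r\|_*^2=r^*\mathsf L^{-1}r. \tag{15}$$

Here $\mathsf L=\pi-\mathsf T$ with $\mathsf T=(|\mathsf G_{cc'}|^2)_{c,c'\in U}$, and $-\pi\le\mathsf T\le\pi$. The entries of $\mathsf L^{-1}$ are nonnegative, so $\|\cdot\|_*$ is monotone on nonnegative vectors. The identity

$$\mathsf L^{-1}=\pi^{-1}+\pi^{-1}\mathsf T\pi^{-1}+\pi^{-1}\mathsf T\mathsf L^{-1}\mathsf T\pi^{-1}$$

gives

$$\|r\|_*^2\le2\sum_{c\in U}\frac{r_c^2}{\pi_c}+\Big\|\sum_{c\in U}r_c\chi_c\Big\|_*^2,\qquad \chi_c=\mathsf T\mathbf e_c/\pi_c. \tag{16}$$

A *probe* is an operator $F=\sum_yF_yf_yf_y^T$ with $F_y\ge0$ and $\sum_yF_y\lesssim1$, fixed during the process. It is *spread* if $F_y\lesssim1/d$. An example is $F^x=d^{-1}\sum_{y\sim x}f_yf_y^T$. Define $\mathsf B_{cy}=\sqrt{w_cF_y}\,G_{cy}$ and

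$$p_c=\sum_yF_y|G_{cy}|^2,\quad \mu_c=w_cp_c,\quad R_F=\|\mu|_U\|_*^2,\quad I_F=\frac1d\sum_{c\in U}p_c^2,\quad T_F=\operatorname{Tr}GFG^*F. \tag{17}$$

For $F=f_xf_x^T$ we write $\mu^x$, $R_x$ and $I_x$. A state is *good* if $\Lambda\le\delta$ and $R_x\le\delta^2$ for all $x$. Let $\mathbb E'$ denote the average over the next step and $\Delta$ the increment.

**Lemma 1.** *In a good state with $n=|U|\ge1$, every probe satisfies $I_F\le4R_F$ and*

$$n\,\mathbb E'\Delta R_F\le CI_F+\tilde O(\delta^3),\qquad n\,\mathbb E'|\Delta R_F|^2\lesssim\delta^6. \tag{18}$$

*For a spread probe,*

$$n\,\mathbb E'\Delta(R_F+T_F)=\tilde O(\delta^3),\qquad n\,\mathbb E'|\Delta(R_F+T_F)|^2\lesssim\delta^5. \tag{19}$$

*All these increments are $\lesssim d^{-1/2}$.*

*Proof. Step 1: preliminary bounds.* For $c,c'\in U$ we have $Y_{cc}=\gamma_c(1+\tilde O(\delta))$, and $|G_{cc'}|\lesssim\delta$ unless $c$ and $c'$ meet. The bonds of $U$ at one node have total weight $\lesssim t$. With $F_c=F_x+F_y$ for $c=xy$,

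$$p_c\lesssim\delta^2+F_c,\qquad\sum_{c\in U}w_cF_c\lesssim t,\qquad\sum_c\mu_c=\operatorname{Tr}FY\lesssim1. \tag{20}$$

The inequality $\mathsf L\le2\pi$ gives $I_F\le4R_F$, and the triangle inequality gives $R_F\lesssim\delta^2$. Since $\chi_c\le2(\mu^x+\mu^y)/Y_{cc}$ entrywise, $\|\chi_c\|_*\lesssim\delta$. The potential $\psi=\mathsf L^{-1}\mu$ therefore satisfies $\mathcal E(\psi)=R_F$ and

$$0\le\psi_c=p_c/Y_{cc}+\chi_c^T\mathsf L^{-1}\mu\lesssim\delta^2+F_c .$$

We also write $\psi$ for the corresponding diagonal matrix. Put $\mathsf A=[\overline{\mathsf G},\psi]$ and $\mathcal E_c=\sum_{c'}|\mathsf A_{cc'}|^2$, so that $\sum_c\mathcal E_c=\|\mathsf A\|_2^2=2\mathcal E(\psi)$.

For $k\in U$ define $v_c=\sqrt{w_c}\,G_{ck}$ for $c\ne k$, $v_k=0$, and $\beta_y=\sqrt{F_y}\,G_{ky}$. On the surviving channels,

$$\mathsf G'=\mathsf G-\tau vv^T,\qquad \mathsf B'=\mathsf B-\tau v\beta^T,\qquad\|\beta\|^2=p_k.$$

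Define $\theta$ by $|\tau|^2\|v\|^2=w_k(1+\theta)$. By (13),

$$|\theta|\lesssim1,\qquad|\mathbb E_{h_k}\theta|\lesssim\delta,\qquad|\mathbb E_{h_k}\tau|\lesssim\delta w_k.$$

The vector $\sqrt{w_k}\,v$ is the $k$-th column of $\mathsf G-\operatorname{diag}\mathsf G$, a matrix of norm at most 2. Together with (20), this gives for any matrix $\mathsf M$

$$\sum_{k\in U}w_k\|\mathsf Mv\|^2\le4\|\mathsf M\|_2^2,\qquad\sum_{k\in U}w_kp_k\|\mathsf Mv\|^2\lesssim\delta^2\|\mathsf M\|_2^2. \tag{21}$$

For $c\in U$, each of $\mu_c$, $|v_c|^2$ and $|(\overline{\mathsf G}v)_c|^2$ is $\lesssim w_c$, and their sums over $c$ are $\lesssim1$. The bound on $\psi$ thus yields

$$\|\psi\mathsf B\|_2+\|\psi v\|+\|\mathsf Av\|\lesssim\delta^2. \tag{22}$$

*Step 2: an exact formula.* The equation $\mathsf L\psi=\mu$ at $k$ says that $p_k=\sum_c|v_c|^2(\psi_k-\psi_c)$. Use the old $\psi$ as a trial potential after the step. Expanding the squares and using the equations at $c$ and $k$, we find that the residual $r=\mu'-\mathsf L'\psi$ is $r^{(1)}+r^{(2)}$, where

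$$r^{(1)}_c=-2\operatorname{Re}\,\tau v_c(\overline{\mathsf B}\beta)_c,\qquad r^{(2)}_c=-2\operatorname{Re}\,\tau v_c(\mathsf Av)_c+\theta w_k|v_c|^2(\psi_k-\psi_c). \tag{23}$$

Completing the square gives $R_F'=\mu'\cdot\psi+r\cdot\psi+r^T\mathsf L'^{-1}r$. We also have

$$\sum_c|v_c|^2\psi_c=\|v\|^2\psi_k-p_k,\qquad w_k\sum_c|v_c|^2\psi_c(\psi_k-\psi_c)=\mu_k\psi_k-\mathcal E_k.$$

Therefore, with $X_k=v^T\psi(2\overline{\mathsf B}\beta+\mathsf Av)$,

$$\Delta R_F=-|\tau|^2p_k^2-2\operatorname{Re}\tau X_k+\theta(2\mu_k\psi_k-\mathcal E_k)+r^T\mathsf L'^{-1}r. \tag{24}$$

*Step 3: the linear term.* The first part of $X_k$ is at most $2\sqrt{p_k}\,\|\mathsf B^*\psi v\|$ in modulus. Since $\mathsf A$ is antisymmetric, the second part equals $v^T(\psi-\psi_k)\mathsf Av$. It is therefore at most $(\mathcal E_k/w_k)^{1/2}\|\mathsf Av\|$, and by (22) it is also $\lesssim\delta^4$. Cauchy–Schwarz, (21) and (22) give

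$$\sum_kw_k|X_k|\lesssim\delta^2,\qquad\sum_kw_k|X_k|^2\lesssim\delta^6,\qquad|X_k|\lesssim1. \tag{25}$$

*Step 4: the residual.* If $|r_c|\lesssim d^{-1/2}|v_c|\xi_c$ for some nonnegative vector $\xi$, then (16) gives

$$\|r\|_*^2\lesssim w_k\Big(\delta^2\|\xi\|^2+\sum_{c\in U,\ c\cap k\ne\emptyset}\xi_c^2\Big). \tag{26}$$

For $r^{(2)}$ we take $\xi_c=|(\mathsf Av)_c|+|\mathsf A_{ck}|$, so that $\xi_c^2\lesssim\mathcal E_c$. Then (21) and (26) give

$$\|r^{(2)}\|_*^2\lesssim\mathcal E(\psi)/d,\qquad\sum_k\|r^{(2)}\|_*^2\lesssim(\delta^2+t)\,\mathcal E(\psi)\lesssim\delta^4.$$

The first of these bounds holds for every real $\psi$. Apply it to a $\psi$ that is harmonic at $k$, and let $\mathsf L^\flat$ be the Schur complement of $\mathsf L$ onto $U\setminus k$. The calculation leading to (23) gives $(\mathsf L^\flat-\mathsf L')\psi=r^{(2)}$. Hence

$$|\psi^T(\mathsf L^\flat-\mathsf L')\psi|\lesssim d^{-1/2}\,\psi^T\mathsf L^\flat\psi,$$

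so $\mathsf L'\ge\mathsf L^\flat/2$. Since $(\mathsf L^\flat)^{-1}$ is a block of $\mathsf L^{-1}$, the last term of (24) is at most $2\|r\|_*^2$.

For $r^{(1)}$ we take $\xi_c=|(\overline{\mathsf B}\beta)_c|\le\sqrt{\mu_cp_k}$, and (26) gives $\|r^{(1)}\|_*^2\lesssim1/d$. To sum over $k$, we treat the two terms of (16) separately.

The second term is at most

$$4|\tau|^2p_k\sum_y\Big\|\sum_{c\in U}v_c\overline{\mathsf B}_{cy}\chi_c\Big\|_*^2.$$

The sum over $y$ has the form $\|\mathsf Mv\|^2$ with $\|\mathsf M\|_2^2=\sum_{c\in U}\mu_c\|\chi_c\|_*^2\lesssim\delta^2$. By (21), its total contribution is $\lesssim\delta^4$.

The first term, summed over $k$, is at most

$$Cd^{-2}\sum_{c,k\in U}p_c|G_{ck}|^2p_k\le CI_F.$$

Here we used the Schur test with $d^{-1}\sum_k|G_{ck}|^2\gamma_k\le Y_{cc}\le2\gamma_c$. These constants contain no logarithms.

For a spread probe, $(\mathsf B^*\mathsf B)_{yy'}=\sqrt{F_yF_{y'}}\,Y_{yy'}$ gives $\|\mathsf B^*\mathsf B\|_2\lesssim\delta$. Since $\sqrt{w_k}\,\beta=\mathsf B^T\mathbf e_k$, summing (26) then gives

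$$\sum_k\|r^{(1)}\|_*^2\lesssim\delta^2\|\mathsf B^*\mathsf B\|_2^2+t\lesssim\delta^4.$$

*Step 5: conclusion.* Apart from $-2\operatorname{Re}\tau X_k$, each term in (24) is $\lesssim1/d$, and the sum over $k$ of their absolute values is $\lesssim1$. Thus (25) and Step 4 give (18). For a spread probe they give $n\mathbb E'\Delta R_F=-I_F+\tilde O(\delta^3)$.

Finally, $T_F=\|G_F\|_2^2$ with $(G_F)_{yy'}=\sqrt{F_yF_{y'}}\,G_{yy'}$. Hence

$$\Delta T_F=|\tau|^2p_k^2-2\operatorname{Re}\tau\tilde X_k,\qquad\tilde X_k=\beta^T\overline{G_F}\beta.$$

For a spread probe, $\|G_F\|_2\lesssim\delta$, $\|\mathsf B\|^2\lesssim\delta$ and $p_k\lesssim\delta^2$. Hölder's inequality for Schatten norms gives

$$\sum_kw_k|\tilde X_k|\le\|\mathsf B^*\mathsf B\|_2\|G_F\|_2\lesssim\delta^2,\qquad\sum_kw_k|\tilde X_k|^2\lesssim\delta^2\|G_F\|_2^2\|\mathsf B\|^2\lesssim\delta^5.$$

The terms $|\tau|^2p_k^2$ cancel in $\Delta(R_F+T_F)$, and (19) follows. ∎

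## III. Local density of resonances

The following lemma is proved in the Appendix. Replace $z$ in (11) by $\zeta=E+i\eta'$, with $\eta\le\eta'\le1/\delta$, keeping $\sigma_e$ unchanged. Put

$$D_x=\frac1{\sqrt d}\sum_{e\ni x,\,e\notin U}h_e,\qquad m_x=\operatorname{Tr}F^xG,\qquad Z_{xu}=(D_x-\zeta-m_x)G_{xu}-1_{x=u}.$$

**Lemma 2.** *Let $U\subset U_0$ be independent of the $h_e$.*

*(a) Let $1\le\Theta\le1/\delta$ and $t\le\alpha\le1$. If $|\zeta|+\max|G_{xy}|\prec\Theta$ and $\Lambda_1\prec\alpha$, then $Z_{xu}\prec\Theta^C\alpha$.*

*(b) Suppose $Z_{xu}\prec\beta\le\delta$. On the event $\max_x|m_x-m(\zeta)|\le(\log N)^{-2}$, we have $G_{xy}\prec\beta$ for $x\ne y$, and*

$$|G_{xx}-g_x(\zeta)|+|m_x-m(\zeta)|\prec\beta+\sqrt t.$$

The quantities involved are Lipschitz in $\eta'$ with polynomial constants, so such bounds hold simultaneously in $\eta'$.

In the next statement $G=(\hat H-z)^{-1}$, $m=m(E)$ and $g_x=(D_x-E-m)^{-1}$, where $D_x$ includes all bonds at $x$. We put $c_F=\sum_yF_y|g_y|^2$ and $F^\pm=N^{-1}\sum_y(D_y)_\pm f_yf_y^T$.

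**Proposition 3.** *Let $M$ be any sufficiently small fixed positive power of $N$, and let $z=E+iM/N$ with $E$ bounded. In either geometry, and for $F\in\{F^x,F^+,F^-\}$,*

$$G_{xy}\prec1,\qquad\Big|\frac1N\operatorname{Tr}G-m\Big|+\Big|\operatorname{Tr}FG-\sum_yF_yg_y\Big|\prec M^{-4/9}, \tag{27}$$

$$\operatorname{Tr}GFG^*F\le\frac{c_F^2\operatorname{Im}m}M+O_\prec(M^{-10/9}). \tag{28}$$

We prove it with $M=\delta^{-9/4}$. Until Sec. III C we use the notation (9).

### A. The initial state

Let $U=U_0$. By (8), $\|G\|\prec1/t$ for all $\eta'$. By (4), $\|F^x\|\le CN^{-a}$. Hence $\Lambda_1\prec N^{-a/2}/t\le t$.

At $\eta'=\delta^{-c}$, the entries of $G$ and $m(\zeta)$ are $O(\delta^c)$. Suppose that at some height $\eta_1$ we have $G_{xy}\prec1$ and $m_x-m(\zeta)\prec\delta^c$. The function $\eta'Y_{xx}$ is increasing, and $|\partial_{\eta'}G_{xy}|\le(Y_{xx}Y_{yy})^{1/2}/\eta'$. So $G_{xy}\prec\delta^{-c}$ for $\delta^c\eta_1\le\eta'\le\eta_1$.

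For small $c$, Lemma 2(a) gives $Z_{xu}\prec\sqrt t$ on this interval. Lemma 2(b) and continuity in $\eta'$ then give $G_{xy}\prec1$ and $m_x-m(\zeta)\prec\sqrt t$ throughout it. After boundedly many repetitions we reach $\eta'=\eta$. One more application of Lemma 2, with $\Theta=1$, gives

$$\Lambda\prec\sqrt t=\delta^3,\qquad G_{xy}\prec t\quad(x\ne y). \tag{29}$$

We now bound $R_F=\max_\psi[2\mu\cdot\psi-\mathcal E(\psi)]$. Write $\mathcal E(\psi)=\mathcal E^\circ(\psi)+\sum_c\kappa_c\psi_c^2$, where $\kappa_c=w_c\eta\|Gf_c\|^2\prec\eta/(dt^2)$ is the conductance from $c$ to the reservoir. By (5), (10) and (29),

$$\kappa:=\sum_{c\in U_0}\kappa_c=\eta\operatorname{Tr}Y-\eta^2\operatorname{Tr}GG^*=N\eta\big(\operatorname{Im}m+O_\prec(\delta^3)\big).$$

If two bonds of $U_0$ meet at $x$, then $G_{cc'}=\pm g_x+O_\prec(\delta^3)$. Their conductance is thus $\gtrsim d^{-2}$ with high probability. Let $\varphi_x$ be the mean of $\psi$ over the bonds of $U_0$ at $x$. By (8),

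$$\mathcal E^\circ(\psi)\gtrsim\frac td\sum_x\sum_{c\ni x}(\psi_c-\varphi_x)^2\gtrsim\frac td\sum_{xy\in U_0}(\varphi_x-\varphi_y)^2\gtrsim t^2\varphi^TW\varphi .$$

Let $q$ be a vector on $U_0$ with zero sum. Assign to each bond $c$ one endpoint $x(c)$, and let $\tilde q_x=\sum_{x(c)=x}q_c$. Then

$$q\cdot\psi=\sum_cq_c(\psi_c-\varphi_{x(c)})+\tilde q\cdot\varphi,\qquad\tilde q^TW^+\tilde q\le2td\|q\|^2+3N^{-a}\|q\|_1^2,$$

where the inequality uses (4). Consequently

$$(q\cdot\psi)^2\lesssim\big(d\|q\|^2/t+N^{-a}\|q\|_1^2/t^2\big)\,\mathcal E^\circ(\psi).$$

Apply this to $q_c=\mu_c-\bar\mu\kappa_c/\kappa$, where $\bar\mu=\sum_{c\in U_0}\mu_c\le\operatorname{Tr}FY$. By (29), $p_c\prec F_c+t^2$, so

$$d\|q\|^2\prec t\sum_yF_y^2+t^2+1/(Nt^2).$$

By Jensen's inequality, the remaining part $2(\bar\mu/\kappa)\sum\kappa_c\psi_c-\sum\kappa_c\psi_c^2$ is at most $\bar\mu^2/\kappa$. Hence, simultaneously for all probes,

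$$R_F\le\frac{(\operatorname{Tr}FY)^2}\kappa+O_\prec\Big(\sum_yF_y^2+t\Big). \tag{30}$$

For a single node $x$ we first use (16). Its first term is $\prec t$. In its second term, $\sum_c\mu^x_c\chi_c$ is bounded entrywise by the vector $\mu$ of the probe $\tilde F_y=2\sum_{c\ni y}\mu_c^x/Y_{cc}$, and $\tilde F_y\prec t$. Applying (30) to $\tilde F$ bounds $R_x$. For spread probes we use $T_F\prec t$ and $\operatorname{Im}g_y=|g_y|^2(\eta+\operatorname{Im}m)$. The results are

$$R_x\prec\delta^{9/4},\qquad R_F+T_F\le\frac{c_F^2\operatorname{Im}m}{N\eta}+O_\prec(\delta^3)\quad(F\text{ spread}). \tag{31}$$

### B. Restoring the bonds

Stop the process at the first state that is not good. The following estimates hold up to and including that state. We use $\sum_n1/n\lesssim1$ throughout.

By (19), (31) and Freedman's inequality, every spread probe determined by the initial data satisfies

$$R_F+T_F\le\frac{c_F^2\operatorname{Im}m}{N\eta}+O_\prec(\delta^{5/2}). \tag{32}$$

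In particular $I_{F^x}\prec\delta^{9/4}$.

Decompose each entry $G_{yu}$ into its initial value, a martingale and a drift. The bracket of the martingale is at most

$$C\sum_n\frac1{nd}\sum_{k\in U}|G_{yk}|^2|G_{ku}|^2.$$

Its average over $y\sim x$ is at most $C\sum_nn^{-1}(I_{F^x}I_u)^{1/2}\prec\delta^{17/8}$.

One step of the drift, measured in the norm $(d^{-1}\sum_{y\sim x}|\cdot|^2)^{1/2}$, has size $n^{-1}\|\mathsf B^T\xi\|$. Here $\mathsf B$ belongs to the probe $F^x$ and $\xi_k=(\mathbb E_{h_k}\tau)G_{ku}/\sqrt{w_k}$. Since $\|\xi\|\lesssim\delta$ and $\|\mathsf B\|\lesssim\delta^{1/2}$, the total drift is $\lesssim\delta^{3/2}$. Thus

$$\Lambda_1\prec\delta^{17/16}. \tag{33}$$

We claim that with high probability the process is never stopped, and that

$$\Lambda^2+\max_xR_x\prec\delta^{17/8}. \tag{34}$$

This holds initially. Suppose it holds while $|U|\ge n$. We extend it to all $|U|=n'$ with $n'+1\ge\delta^c(n+1)$, for a small fixed $c$. Boundedly many such rounds reach $U=\emptyset$.

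By (18) and $I_x\le4R_x$, the drift of $R_x$ at $|U|=j$ is at most $(CR_x+\tilde O(\delta^3))/j$. Its martingale part is $\prec\delta^3$. The discrete Gronwall inequality gives $R_x\prec\delta^{17/8-Cc}$ during the round. The martingale parts of all entries $G_{xy}$ are therefore $\prec\delta^{17/16-Cc}$.

Next put $\hat\Lambda=\max_{e\in U_0}|G_{ee}-\sigma_e|/\gamma_e$. By (13) and the Ward identity, the drift of $G_{\alpha\beta}$ at $|U|=j$ is at most $(\hat\Lambda+t)(Y_{\alpha\alpha}Y_{\beta\beta})^{1/2}/j$. Since $Y_{ee}\le2\gamma_e$, Gronwall's inequality applies to $\hat\Lambda$. It gives $\hat\Lambda\prec\delta^{17/16-Cc}$, and then $\Lambda\prec\delta^{17/16-Cc}$. For small $c$, the state therefore remains good throughout the round with high probability.

Now Lemma 2, with $\Theta=1$ and the bound (33), restores $\Lambda\prec\delta^{17/16}$ at every step of the round. Since $I_x\lesssim\Lambda^2+t$, summing (18) from the start restores $R_x\prec\delta^{17/8}$. This proves (34).

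### C. Completion of the proof of Proposition 3

Take $U=\emptyset$ in (32) and (34), first defining $F^\pm$ with $D^0_y$. Hoeffding's inequality gives $D_y-D_y^0\prec\delta^3$. We may therefore replace $D^0_y$ by $D_y$, and $m(z)$ by $m(E)$. With (5) and (10), this proves (27) and (28) for the isolated network. It also gives $G_{xy}=1_{x=y}g_x+O_\prec(\delta)$.

The two-terminal network is the compression of $\hat H$ to the orthogonal complement of $f=f_A-f_B$. Its resolvent, extended by zero, is

$$G-\frac{Gff^TG}{f^TGf}.$$

We have $f^TGf=g_A+g_B+O_\prec(\delta)$, whose imaginary part is $\gtrsim1$ with high probability. The correction is therefore $\prec1$ in each entry. It changes $N^{-1}\operatorname{Tr}G$, $\operatorname{Tr}FG$ and $\|G_F\|_2$ by $O_\prec(\delta^2)$. Since $\|G_F\|_2\prec\delta^{9/8}$, it changes $T_F$ by $O_\prec(\delta^3)$. This proves the proposition. ∎

In the two-terminal geometry, $\hat H$ now denotes the compression and $f_x$ the projected vectors. Formula (5) and the first identity in (4) remain valid.

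## IV. Wigner–Dyson universality for the resonances

### A. Delocalization and a priori bounds

The function $\eta Y_{xx}(E+i\eta)$ increases with $\eta$, and $M$ is an arbitrarily small power of $N$. Hence $Y_{xx}(E+i/N)\prec1$, simultaneously for bounded $E$. For a normalized mode,

$$V_x^2\le N^{-1}Y_{xx}(E_j+i/N).$$

This proves part (ii) of the theorem. In the two-terminal case we subtract the constant $V_A\prec N^{-1/2}$ to ground the terminals.

For $1/N\le s\le1$, checking each eigenvalue separately gives the operator inequality

$$|G(E'+is)|\le C+C\int_{|u-E'|\le1}\frac{Y(u+is)}{|u-E'-is|}\,du. \tag{35}$$

Put $\mathcal A=|G(E'+i/N)|$. Let $s$ be such that $Ns$ is a small power of $N$. Then (35), (28) and $\|F\|_2^2\prec N^{-a}$ give

$$\mathcal A_{xx}\prec1,\qquad N^{-1}\operatorname{Tr}\mathcal A\prec1,\qquad\big\|F^{1/2}|G(E'+is)|F^{1/2}\big\|_2\prec(Ns)^{-1/2}. \tag{36}$$

We use the points $z=E'+w/(N\operatorname{Im}m)$, with $w$ in a compact subset of $\mathbb C\setminus\mathbb R$. At these points $|G(z)|\le C\mathcal A$ and $|G(z)|^2/N\le C\mathcal A$. By (12), bounds on the entries of such operators persist when one $h_e$ is varied.

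### B. Ergodicity of the modes

Fix $E$ and a small power $M$ of $N$. Put $\eta=M/N$ and $\ell=M^2/N$. Let $\langle\cdot\rangle$ denote the average over the disorder and over $E'$, uniform in $[E-\ell,E+\ell]$. The quantities $m$, $g_y$ and $c_F$ are always evaluated at $E$.

For $F\in\{F^x,F^\pm\}$, set $\Phi=F-c_F/N$ and $Q=\|\mathcal A^{1/2}\Phi\mathcal A^{1/2}\|_2$. We show that

$$\langle Q^2\rangle\prec M^{-1/9}. \tag{37}$$

Let $z'=u+i\eta$ with $|u-E|\le4\ell$. In the expansion of $\operatorname{Tr}G\Phi G^*\Phi$, the Ward identity and (27) evaluate the terms containing $c_F/N$. They cancel the main term of (28). In an eigenbasis of $\hat H$ this gives

$$\operatorname{Re}\sum_{j,k}\frac{\Phi_{jk}^2}{(E_j-z')(E_k-\bar z')}\le O_\prec(M^{-10/9}).$$

Average over $u$ with a smooth probability density $\chi(u)$ on scale $\ell$, supported in $|u-E|\le4\ell$ and at least $c/\ell$ on $|u-E|\le3\ell$. With $k(x)=\int\chi(u)(x-u-i\eta)^{-1}du$, the averaged kernel at eigenvalues $x,y$ is

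$$\frac{(y-x)\operatorname{Re}\big(k(x)-k(y)\big)+2\eta\operatorname{Im}\big(k(x)+k(y)\big)}{(x-y)^2+4\eta^2}.$$

Put $z_\ell=E+i\ell$. We have $|k(x)|\le C|x-z_\ell|^{-1}$ and $|k'(x)|\le C|x-z_\ell|^{-2}$. The first term of the kernel is thus at least $-C|x-z_\ell|^{-1}|y-z_\ell|^{-1}$. By (36), this lower bound costs at most

$$C\big\||G(z_\ell)|^{1/2}\Phi|G(z_\ell)|^{1/2}\big\|_2^2\prec M^{-2}.$$

The second term is nonnegative. It is at least $c/(\eta\ell)$ when $|x-E|\le2\ell$ and $|x-y|\le2\eta$. Therefore

$$\sum_{|E_j-E|\le2\ell,\ |E_j-E_k|\le2\eta}\Phi_{jk}^2\prec\eta\ell M^{-10/9}.$$

Now $Q^2=\sum_{j,k}\Phi_{jk}^2a_ja_k$, with $a_j=|E_j-E'-i/N|^{-1}$. The average of $a_ja_k$ over $E'$ is at most $CN/\ell$. So the pairs with both eigenvalues within $\eta$ of $E'$ contribute $\prec M^{-1/9}$ to $\langle Q^2\rangle$. By (36), the other pairs contribute at most

$$C\operatorname{Tr}\big(\mathcal A\Phi|G(E'+i\eta)|\Phi\big)\prec M^{-1/2}.$$

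This proves (37).

Write $X\approx X'$ if $\langle|X-X'|\rangle=O(N^{-c})$ for some $c>0$. This relation survives multiplication by quantities $\prec1$. Let $m_N(z)=N^{-1}\operatorname{Tr}G(z)$, and let $\Psi_1,\Psi_2$ be functions of $\hat H$ with $|\Psi_i|\le C\mathcal A$. We need three consequences of the estimates above.

First,

$$\operatorname{Tr}FG(z)\approx\sum_yF_yg_y+c_F\big(m_N(z)-m\big). \tag{38}$$

To see this, take $z_*=E'+iM^{1/18}/N$. The resolvent identity gives

$$\big|\operatorname{Tr}\Phi\big(G(z)-G(z_*)\big)\big|\le C|z-z_*|\,Q\,\|G(z_*)\|_2\prec M^{1/36}Q\approx0.$$

Then apply (27) at $z_*$.

Second,

$$\sum_yS_{xy}(\Psi_1)_{xy}\approx0. \tag{39}$$

Indeed, with $\bar f=\sum_yS_{xy}f_y$, the left side is at most $C(\bar f^T\mathcal A\bar f)^{1/2}\mathcal A_{xx}^{1/2}$. The average of $\mathcal A$ over $E'$ is at most $C\log N\,|G(z_\ell)|$. Since $\bar f\bar f^T\le F^x$, (36) gives $\bar f^T|G(z_\ell)|\bar f\prec1/M$. By (5), (39) also implies $N^{-1}\sum_x(\Psi_1)_{xx}\approx N^{-1}\operatorname{Tr}\Psi_1$.

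Third, $|(\Psi_1\Phi\Psi_2)_{xx}|\le C\mathcal A_{xx}Q$, and $c_{F^x}\approx1$ by (10). Hence

$$\frac1N\sum_{x,y}S_{xy}(\Psi_1)_{xy}(\Psi_2)_{xy}=\frac1N\sum_x(\Psi_1F^x\Psi_2)_{xx}\approx\frac1{N^2}\operatorname{Tr}\Psi_1\Psi_2. \tag{40}$$

### C. Loop equations

Define

$$s(w)=\frac{m_N(z)-\operatorname{Re}m}{\operatorname{Im}m}=\sum_j\frac1{x_j-w}-\frac{\operatorname{Re}m}{\operatorname{Im}m},\qquad x_j=N\operatorname{Im}m\,(E_j-E').$$

For $w_1,\dots,w_q\in\mathbb C\setminus\mathbb R$, put $P=\prod_{j\ge2}s(w_j)$ and

$$\mathcal L=\big(s'(w_1)+s(w_1)^2+1\big)P+2\sum_{j\ge2}\partial_{w_j}\frac{s(w_1)-s(w_j)}{w_1-w_j}\prod_{l\ne1,j}s(w_l). \tag{41}$$

We use the following case of [14, Theorem 1.9]. *Let $s$ be a sequence of random Nevanlinna functions with finite moments, whose representing measures are point configurations. Suppose that for every $q\ge1$, $\mathbb E\mathcal L\to0$ uniformly for $w_1,\dots,w_q$ in compact subsets of $\mathbb C\setminus\mathbb R$. Then the configurations converge in distribution to $\mathrm{Sine}_1$ with density $1/\pi$.*

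Let $G_j$ be the resolvent at the point corresponding to $w_j$, and write $G=G_1$, $m_N=m_N(z_1)$. Taking the trace of $(\hat H-z_1)G=1$ gives

$$1+z_1m_N-\frac1N\sum_xD_xG_{xx}+\frac2{N\sqrt d}\sum_{e=xy}h_eG_{xy}=O(1/N).$$

Multiply by $P$, average, and apply (6) to the last term. The total remainder is $\prec d^{-1/2}$. That term becomes $N^{-1}\sum_{x,y}S_{xy}\langle\partial_{xy}(G_{xy}P)\rangle$, where

$$\partial_{xy}G_{xy}=G_{xx}G_{yy}+G_{xy}^2-G_{xy}(G_{xx}+G_{yy}),$$

$$\partial_{xy}s(w_j)=\frac{2(G_j^2)_{xy}-(G_j^2)_{xx}-(G_j^2)_{yy}}{N\operatorname{Im}m}.$$

The terms with exactly one off-diagonal entry vanish by (39). By (38) and (40), the remaining ones are

$$\frac1N\sum_{x,y}S_{xy}G_{xx}G_{yy}\approx m_N^2,\qquad\frac1N\sum_{x,y}S_{xy}G_{xy}^2\approx(\operatorname{Im}m)^2s'(w_1),$$

$$\frac2{N^2\operatorname{Im}m}\sum_{x,y}S_{xy}G_{xy}(G_j^2)_{xy}\approx2(\operatorname{Im}m)^2\,\partial_{w_j}\frac{s(w_1)-s(w_j)}{w_1-w_j}.$$

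It remains to evaluate the diagonal term. From $\xi=1/g+E+m$ we obtain

$$\mathbb E[\xi g]=1+Em+m^2,\qquad\mathbb E[\xi|g|^2]=E+2\operatorname{Re}m.$$

Applying (38) to $F^\pm$ and using (10), we get

$$\frac1N\sum_xD_xG_{xx}\approx1+Em_N+2m_N\operatorname{Re}m-|m|^2.$$

Finally,

$$m_N^2-2m_N\operatorname{Re}m+|m|^2=(\operatorname{Im}m)^2\big(s(w_1)^2+1\big).$$

Collecting the terms gives $\langle\mathcal L\rangle=O(N^{-c})$.

### D. Removing the frequency average

Adding a constant to all $h_e$ shifts all resonances equally. By (4), this says that $\sum_e\partial_e\mathcal L=-d\,\partial_{E'}\mathcal L$.

The expression $\mathcal L$ is a polynomial in normalized traces of products of the $G_j$. By (36), it and its first two derivatives $\partial_e$ are $\prec1$. So (6) gives

$$\mathbb E\Big[\mathcal L\sum_eh_e\Big]=-\sqrt d\,\partial_{E'}\mathbb E\mathcal L+O_\prec(N).$$

The left side is $\prec\sqrt{Nd}$ by Cauchy–Schwarz. Across the averaging window, $\mathbb E\mathcal L$ therefore changes by

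$$O_\prec\big(M^2(N^{-1/2}+d^{-1/2})\big)=O(N^{-c}).$$

Hence $\mathbb E\mathcal L=O(N^{-c})$ at $E'=E$, and the criterion of [14] gives convergence in distribution.

To obtain the correlation functions, take $w_1=i$, with $k-2$ further points at $i$ and $k$ points at $-i$, where $k\ge2$. Then

$$\mathcal L=|s(i)|^{2k}+O\big((1+|s(i)|)^{2k-1}\big),$$

because all derivatives in (41) are bounded by $\operatorname{Im}s(i)=\sum_j(1+x_j^2)^{-1}$. So all moments of $s(i)$ are bounded uniformly in $N$, and so are those of the number of points in any compact set. This uniform integrability gives convergence of all correlation functions, and completes the proof of the theorem. ∎

## V. Networks of finite range

We have $W^+=\Pi+S\Pi+S^2W^+$ and $d\,\Omega_{xy}=W^+_{xx}+W^+_{yy}-2W^+_{xy}$. The matrix $S^2W^+$ is positive semidefinite, so

$$|d\,\Omega_{xy}-2|\le C/d+4\max_u(S^2W^+)_{uu}\qquad(x\ne y).$$

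Let $\lambda_2$ be the second smallest eigenvalue of the Laplacian $dW$. Since $(S^2)_{uu}=1/d$, the maximum is at most $1/\lambda_2$. Also $d\ge\lambda_2/2$. This proves case (a) of the corollary.

In case (b), $d=(2b+1)^\nu-1$. The eigenvalues $\hat S(k)$ of $S$, with $k\in(2\pi/L)\mathbb Z^\nu\cap(-\pi,\pi]^\nu$, satisfy $1-\hat S(k)\ge c\min(1,b^2|k|^2)$. Hence

$$(S^2W^+)_{uu}\le\frac Cd+\frac CN\sum_{0<|k|\le1/b}\frac1{b^2|k|^2}\le C\times\begin{cases}L/b^2,&\nu=1,\\ b^{-2}\log L,&\nu=2,\\ b^{-\nu},&\nu\ge3.\end{cases}$$

In each case (3) holds for some $a>0$. ∎

## VI. Conclusion

The density and the Wigner–Dyson correlations of the full-connectivity $LC$ network persist on every regular graph whose resistances are dominated by the contacts in the sense of (3). The result holds at fixed frequency, for correlation functions of all orders and for any bounded bond law. It includes the finite-range networks proposed in [2,5].

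Two questions are not settled here. We do not prove localization on the ring for $b\ll\sqrt L$. Our method also needs a growing coordination number, so it does not cover the nearest-neighbour networks studied numerically in [1].

## Appendix: A digression on the self-consistency equation

**Proof of Lemma 2(a).** We use a recursive moment estimate of the kind introduced in [19], conditionally on $U$.

Changing one $h_e$ changes $G^{-1}$ by a combination of matrices $f_{e'}f_{e'}^T$ with total coefficient $O(d^{-1/2})$. So the assumed entry bounds persist under such a change. At most $4td$ of the $\sigma_{e'}$ depend on $h_e$. Hence, for $e\notin U$,

$$\partial_eG_{uu'}=-G_{ue}G_{eu'}+O_\prec(\Theta^2t),\qquad\partial_e^2G_{uu'}\prec\Theta^3.$$

Pair the identity $G^{-1}Gf_u=f_u$ with $W^{1/2}\mathbf e_x$, whose scalar product with $f_y$ is $1_{x=y}-1/N$. This gives Kirchhoff's law,

$$\sum_{y\sim x}\Big(\frac{h_{xy}1_{xy\notin U}}{\sqrt d}-\frac{\zeta+\sigma_{xy}1_{xy\in U}}d\Big)(G_{xu}-G_{yu})=1_{x=u}-\frac1N.$$

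Let $\sum'$ run over the neighbours $y$ with $xy\notin U$. Using $\Lambda_1\prec\alpha$ and $t\le\alpha$, we obtain

$$Z_{xu}=\frac1{\sqrt d}{\sum_y}'h_{xy}G_{yu}-m_xG_{xu}+O_\prec(\Theta\alpha),\qquad\frac1d{\sum_y}'\partial_{xy}G_{yu}=m_xG_{xu}+O_\prec(\Theta^2\alpha). \tag{A1}$$

Suppose that all $Z_{xu}\prec\beta$, which holds with $\beta=\Theta^2$. For $e=xy$ we have $\partial_em_x\prec\Theta^2\alpha$ and $(D_x-\zeta-m_x)G_{xe}=1+Z_{xx}-Z_{xy}$. Therefore

$$\partial_eZ_{xu}=G_{yu}+O_\prec(\Theta\beta+\Theta^3\alpha). \tag{A2}$$

Write $Z=Z_{xu}$ and let $k\ge2$. Insert the first formula of (A1) into $\mathbb E|Z|^{2k}=\mathbb E[Z\cdot\bar Z|Z|^{2k-2}]$ and apply (6). The derivative of $G_{yu}$ cancels $m_xG_{xu}$, by the second formula of (A1). The derivative of $\bar Z|Z|^{2k-2}$ is controlled by (A2). The remainders in (6) carry a factor $\Theta^7d^{-1/2}\le\alpha^3$. We obtain

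$$\mathbb E|Z|^{2k}\prec\Theta^C\Big(\alpha\,\mathbb E|Z|^{2k-1}+\alpha(\alpha+\beta)\,\mathbb E|Z|^{2k-2}\Big)+\sum_{i=1}^3\alpha^i\,\mathbb E(|Z|+\alpha)^{2k-i},$$

with $C$ independent of $k$. Young's and Markov's inequalities give $Z\prec\Theta^C(\alpha+\sqrt{\alpha\beta})$. Iterating this improvement of $\beta$ proves (a).

**Proof of Lemma 2(b).** Write $g_y=g_y(\zeta)$ and $u_x=m_x-m(\zeta)$. On the given event $|D_y-\zeta-m_y|\ge c$, so the off-diagonal entries of $G$ are $\prec\beta$. Since $D_y-D_y^0\prec\sqrt t$,

$$G_{yy}=g_y+g_y^2u_y+O(|u_y|^2)+O_\prec(\beta+\sqrt t).$$

Averaging over neighbours and using (10), we get

$$(1-\mathcal T)u=O(\|u\|_\infty^2)+O_\prec(\beta+\sqrt t),\qquad(\mathcal Tu)_x=\sum_yS_{xy}g_y^2u_y.$$

It is enough to show that $\|(1-\mathcal T)^{-1}\|_{\infty\to\infty}\le C\log N$ with high probability. The quadratic term can then be absorbed, because $\|u\|_\infty\le(\log N)^{-2}$.

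Write $g_y^2=\varpi_y\omega_y$ with $\varpi_y=|g_y|^2$ and $|\omega_y|=1$. In the scalar product weighted by $\varpi$, symmetrizing in $x$ and $y$ gives

$$\operatorname{Re}(u,\mathcal Tu)\le\sum_x\varpi_x|u_x|^2\cdot\frac12\sum_yS_{xy}\varpi_y|1+\omega_x\omega_y|.$$

Put $s_x=\sum_yS_{xy}\varpi_y$. By Cauchy–Schwarz, the square of the last factor is at most

$$\frac{s_x}2\Big(s_x+\Big|\sum_yS_{xy}g_y^2\Big|\Big).$$

By (10), $s_x\le1+O_\prec(t)$ and $|\sum_yS_{xy}g_y^2|\le1-c$. Hence $\operatorname{Re}(u,\mathcal Tu)\le(1-c)(u,u)$.

The semigroup $e^{-s(1-\mathcal T)}$ thus has norm at most $e^{-cs}$ in the weighted space, and at most $N^Ce^{-cs}$ on $\ell^\infty$. For $s\le C\log N$ its $\ell^\infty$ norm is also at most 2, because $\|\mathcal T\|_{\infty\to\infty}=\max_xs_x$. Integrating over $s\ge0$ gives the required bound. ∎
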